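\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\homdim}{homdim}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}
\renewcommand{\epsilon}{\varepsilon}

\title[Complexity of Polytopal Model Sets via Sumsets]{Complexity of Polytopal Model Sets in Homogeneous Lie Groups via Sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
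We give a short elementary proof of Kaiser's theorem that a polytopal model set in a homogeneous Lie group $G$, with two-step nilpotent internal group $H$ and trivial hyperplane stabilizers, has complexity of order $r^{\homdim(G)\dim(H)}$. The Szemer\'edi--Trotter theorem, Beck's theorem and the ergodic theory in the original proof are replaced by an induction on the dimension, which exploits that the relevant hyperplanes are parametrized by a sumset.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this article is the complexity function $p(r)$ of a model set, which counts its patches of radius $r$ up to translation. A model set $\Lambda(G,H,\Gamma,W)$ is the projection to $G$ of those points of a lattice $\Gamma\subset G\times H$ whose second coordinate lies in a window $W\subset H$. We consider windows which are convex polytopes. Precise definitions are collected in Section~\ref{Sec:Notation}.

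\subsection{The Euclidean case}
For $G=\RR^n$ and $H=\RR^d$ the growth of $p$ was studied by Julien \cite{Julien}, who related patches to the pieces into which the window is cut by translates of its boundary. Koivusalo and Walton \cite[Theorem 6.1]{KW} corrected his argument and found the growth exponent for all convex polytopal windows, and Walton \cite{Walton} treated non-convex ones. If the hyperplanes bounding the window have trivial stabilizers, then $p(r)\asymp r^{nd}$. The reason for the lower bound is that translates of a hyperplane are parallel, so that $d$ transversal families of translates form a grid.

\subsection{The two-step nilpotent case}
Model sets also make sense in non-abelian groups, see \cite{BHP}. Kaiser \cite{Kaiser} proved the following result, which we state in full as Theorem~\ref{Thm:Main}.

\begin{Theorem}[Kaiser, informal version]
If $G$ and $H$ are homogeneous Lie groups, $H$ is at most two-step nilpotent, and $W$ is a polytope whose bounding hyperplanes have trivial stabilizers, then $p(r)\asymp r^{\homdim(G)\dim(H)}$.
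\end{Theorem}

The difficulty lies in the lower bound. Translates of a hyperplane in $H$ need not be parallel, so there is no grid, and many of them may pass through one point. Kaiser limits such concurrences with the ergodic counting theorem of Gorodnik and Nevo \cite{GN}. He then counts intersection points with a higher-dimensional version of Beck's theorem \cite{Beck}, which he derives from the Szemer\'edi--Trotter theorem \cite{ST}, and passes from points to regions by means of a characteristic polynomial. We know of no other proof in the literature. The one given here needs none of these tools and never counts intersection points.

\subsection{Method of proof}
In exponential coordinates a two-step nilpotent group satisfies
\[
ab^{2}a=2(a+b),\qquad ab^{-2}a=2(a-b).
\]
We can therefore add and subtract the equations of translated hyperplanes at the price of a constant factor in the radius. This makes the following theorem applicable. Here $\conv A$ is the convex hull of $A$, and $A-A=\{f-g\mid f,g\in A\}$.

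\begin{Theorem}[Regions of a sumset arrangement]\label{Thm:Sumset}
Let $C$ be a non-empty open convex subset of a $d$-dimensional real affine space $E$, and let $n>0$ be real. Let $A_1,\dots,A_d$ be finite sets of affine functions $E\to\RR$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for every choice of $f_i\in\conv A_i$ the system $f_1=\dots=f_d=0$ has exactly one solution in $E$, and it lies in $C$;
\item for every $i$ the functions in $A_i$ have no common zero;
\item for every $i$ we have $\frac12|A_i|\geq n+\sum_{j>i}|A_j-A_j|$.
\end{enumerate}
Then the hyperplanes $\{f+g=0\}$, where $f,g\in A_i$ and $1\leq i\leq d$, cut $C$ into at least $n^d$ regions.
\end{Theorem}

The proof is as follows in outline. The sums from $A_1$ give at least $\frac12|A_1|$ hyperplanes. By (c), on at least $n$ of them the functions in each later set $A_j$ remain distinct, and we apply induction inside each of these.

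The first of these steps is, in dual form and up to a constant, a theorem of Balog and Roche-Newton \cite[Theorem 2.2]{BRN}, which rests on Solymosi's idea of adding points on neighbouring rays \cite{Solymosi}. The passage from patches to hyperplane arrangements, including the upper bound and the restriction to a small ball in the window, follows \cite{Julien,KW,Kaiser}. What we believe to be new is Theorem~\ref{Thm:Sumset} and its application through the two identities above. The borrowed steps are reproved below.

Sections~\ref{Sec:Patches}--\ref{Sec:Groups} contain one preparatory lemma each. Kaiser's theorem is deduced from Theorem~\ref{Thm:Sumset} in Section~\ref{Sec:Growth}, and Theorem~\ref{Thm:Sumset} is proved in Section~\ref{Sec:Comb}, which can be read on its own.

\subsection{Notation}\label{Sec:Notation}
We write $f\ll g$ if $f(r)\leq Kg(r)$ for a constant $K$ and all large $r$, and $f\asymp g$ if $f\ll g\ll f$.

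A \emph{homogeneous Lie group} is a connected, simply connected Lie group whose Lie algebra carries automorphisms $D_t=\exp(A\ln t)$, $t>0$, with $A$ diagonalizable with positive eigenvalues. Its \emph{homogeneous dimension} is the trace of $A$. We use the following basic facts from \cite[Section 3.1]{FR}. Such a group is nilpotent, and the exponential map identifies it with its Lie algebra. It has a \emph{homogeneous norm}, that is, a continuous function $|\cdot|\geq0$ which vanishes only at $e$ and satisfies $|g^{-1}|=|g|$, $|gh|\leq|g|+|h|$ and $|D_tg|=t|g|$. The balls $B_r=\{g\mid |g|<r\}$ are precompact, and Haar measure satisfies $\mu(B_rg)=r^{\kappa}\mu(B_1)$, where $\kappa$ is the homogeneous dimension.

Throughout, $G$ and $H$ are homogeneous Lie groups, $\kappa=\homdim(G)$ and $d=\dim(H)$. The symbols $|g|$, $B_r$ and $\mu$ refer to $G$. In $H$, juxtaposition denotes the group product, while sums, scalar multiples, convexity and (affine) hyperplanes refer to the Lie algebra. As in \cite{Kaiser}, $H$ is \emph{non-crooked} if all left translates of hyperplanes are hyperplanes.

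\begin{Definition}
Let $\Gamma\subset G\times H$ be a uniform lattice, with elements $\gamma=(\gamma_G,\gamma_H)$ and projections $\Gamma_G$ and $\Gamma_H$. Assume that $\gamma\mapsto\gamma_G$ is injective and that $\Gamma_H$ is dense in $H$. Let $W\subset H$ be a precompact set with non-empty interior which is an intersection of half-spaces with bounding hyperplanes $P_1,\dots,P_N$. Then
\[
\Lambda=\Lambda(G,H,\Gamma,W):=\{\gamma_G\mid \gamma\in\Gamma,\ \gamma_H\in W\}
\]
is a \emph{polytopal model set}. Its \emph{complexity function} is
\[
p(r):=\bigl|\{B_r\cap\Lambda\lambda^{-1}\mid\lambda\in\Lambda\}\bigr|.
\]
The \emph{stabilizer} of $P_i$ is $\{\gamma\in\Gamma\mid\gamma_HP_i=P_i\}$.
\end{Definition}

\begin{Remark}
Stabilizers are taken in $\Gamma$, as in \cite{KW}, so their triviality includes the injectivity of $\gamma\mapsto\gamma_H$. Kaiser's theorem has to be read in this way: passing to $G\times\RR$ with the maximum norm and to $\Gamma\times\ZZ$ raises $\kappa$ by one, but changes none of $\Gamma_H$, $W$ and $p$.
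\end{Remark}

\begin{Convention}
If $d=0$, then $\Lambda$ is a lattice and $p=1$. From now on $d\geq1$, hence $\kappa>0$, and the $P_i$ have trivial stabilizers. Thus $\tau\colon\Gamma_G\to\Gamma_H$, $\gamma_G\mapsto\gamma_H$, is an isomorphism. For $a\in\Gamma_H$ and $U\subset H$ we put
\[
\|a\|:=|\tau^{-1}(a)|,\qquad U(r):=\{a\in\Gamma_H\cap U\mid \|a\|<r\}.
\]
Note that $\|a^{-1}\|=\|a\|$ and $\|ab\|\leq\|a\|+\|b\|$.
\end{Convention}

\section{How to read patches from the window}\label{Sec:Patches}

We first move the counting problem to $H$. The following lemma is all that we need from the theory of acceptance domains.

\begin{Lemma}\label{Lem:Patches}
The number $p(r)$ equals the number of distinct sets
\[
\Pi_r(x):=\{a\in\Gamma_H\mid \|a\|<r,\ ax\in W\},\qquad x\in\Gamma_H\cap W.
\]
\end{Lemma}

\begin{proof}
The isomorphism $\tau$ maps $\Lambda$ onto $\Gamma_H\cap W$. Hence it maps the patch $B_r\cap\Lambda\lambda^{-1}\subset\Gamma_G$ onto $\Pi_r(\tau(\lambda))$.
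\end{proof}

\section{Counting lattice points}\label{Sec:Lattice}

We need lattice point counts only up to constant factors. These follow from the usual packing and covering argument, compare \cite[Section 3]{Kaiser}.

\begin{Lemma}\label{Lem:Count}
If $U\subset H$ is non-empty, open and precompact, then $|U(r)|\asymp r^\kappa$.
\end{Lemma}

\begin{proof}
Put $\Lambda_U=\tau^{-1}(\Gamma_H\cap U)$, so that $|U(r)|=|\Lambda_U\cap B_r|$. As $\Gamma\cap(B_1\times UU^{-1})$ is finite, there is $\rho>0$ with $|\lambda'\lambda^{-1}|\geq2\rho$ for all distinct $\lambda,\lambda'\in\Lambda_U$. The balls $B_\rho\lambda$ with $\lambda\in\Lambda_U\cap B_r$ are then disjoint subsets of $B_{r+\rho}$. Hence $|U(r)|\leq\mu(B_{r+\rho})/\mu(B_\rho)\ll r^\kappa$.

By density $U^{-1}\Gamma_H=H$, so the increasing open sets $(B_R\times U^{-1})\Gamma$, $R>0$, cover $G\times H$. Since $\Gamma$ is cocompact, one of them equals $G\times H$. Writing $(g,e)$ as an element of this set shows that $g\in B_R\Lambda_U$ for every $g\in G$. So the balls $B_R\lambda$ with $\lambda\in\Lambda_U\cap B_r$ cover $B_{r-R}$, and $|U(r)|\geq\mu(B_{r-R})/\mu(B_R)\gg r^\kappa$.
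\end{proof}

\section{Non-crooked Lie groups}\label{Sec:Groups}

Kaiser showed that the non-crooked groups are those of nilpotency degree at most two, that is, those with group law
\begin{equation}\label{Eq:Law}
ab=a+b+\tfrac12[a,b].
\end{equation}
A proof is included in Appendix~\ref{App}. We use two standard consequences.

\begin{Lemma}\label{Lem:Group}
Let $H$ be non-crooked. Then $ab$ is affine in $a$ for fixed $b$, and affine in $b$ for fixed $a$. Moreover $ab^{\pm2}a=2(a\pm b)$.
\end{Lemma}

\begin{proof}
The first claim is visible in \eqref{Eq:Law}. For the second, compute
\[
aya=2a+y+\tfrac12[a,y]+\tfrac12[y,a]=2a+y
\]
and take $y=b^{\pm2}=\pm2b$.
\end{proof}

\section{The order of growth of the complexity}\label{Sec:Growth}

We now prove the main theorem of \cite{Kaiser}, postponing the facts about hyperplane arrangements to Section~\ref{Sec:Comb}.

\begin{Theorem}[{Kaiser, \cite[Theorem 5.1]{Kaiser}}]\label{Thm:Main}
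Let $G$ and $H$ be homogeneous Lie groups with $H$ non-crooked, and let $\Lambda(G,H,\Gamma,W)$ be a polytopal model set. Suppose that each bounding hyperplane $P_i$ has trivial stabilizer and is disjoint from $\Gamma_H$. Then
\[
p(r)\asymp r^{\homdim(G)\dim(H)}.
\]
\end{Theorem}

Replacing $W$ by its interior does not change $\Lambda$. So we may write
\[
W=\{\phi_1>0,\dots,\phi_N>0\},\qquad P_i=\{\phi_i=0\},
\]
with affine functions $\phi_i$. For $a\in H$ put
\[
\phi_i^a(x):=\phi_i(ax).
\]
By Lemma~\ref{Lem:Group}, $\phi_i^a$ is an affine function with zero set $a^{-1}P_i$, and the map $a\mapsto\phi_i^a$ is affine as well.

\subsection{The upper bound}
Let $S=WW^{-1}$, so that $\Pi_r(x)\subset S(r)$ for $x\in\Gamma_H\cap W$. Such a point $x$ lies on none of the hyperplanes $a^{-1}P_i$ with $a\in S(r)$ and $1\leq i\leq N$. The region of this arrangement which contains $x$ determines the signs of all $\phi_i^a(x)$, and hence $\Pi_r(x)$. By Lemmas~\ref{Lem:Patches}, \ref{Lem:Regions} and~\ref{Lem:Count},
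\[
p(r)\leq\bigl(N|S(r)|+1\bigr)^d\ll r^{\kappa d}.
\]

\subsection{The lower bound}
We first find a part of the window in which translates of $d$ facets are transversal and behave like whole hyperplanes. This takes the place of the good pairs in \cite[Section 5.2]{Kaiser}.

\begin{Lemma}\label{Lem:Local}
After renumbering the $P_i$, there are open Euclidean balls $C\subset W$ and $U_1,\dots,U_d\subset H$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item for $u\in U_i$ and $x\in C$ we have $ux\in W$ if and only if $\phi_i^u(x)>0$;
\item for every choice of $u_i\in U_i$ the system $\phi_1^{u_1}=\dots=\phi_d^{u_d}=0$ has exactly one solution in $H$, and it lies in $C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $w\in W$ and a vertex $q$ of $\overline W$. Choose $d$ facets through $q$ whose hyperplanes, say $P_1,\dots,P_d$, meet only in $q$. For $q_i\in P_i$ the linear system
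\[
\phi_i(q_iw^{-1}x)=0,\qquad 1\leq i\leq d,
\]
has the solution $x=w$. If all $q_i$ equal $q$, this is the only solution, so the determinant is non-zero. It remains non-zero if each $q_i$ is a point close to $q$ in the relative interior of the $i$-th facet. Fix such points.

In a neighbourhood $O_i$ of $q_i$ the window coincides with $\{\phi_i>0\}$. Choose balls $C\subset W$ around $w$ and $U_i$ around $q_iw^{-1}$ with $U_iC\subset O_i$. This gives (i). The determinant and the solution of a non-singular linear system depend continuously on its coefficients, so shrinking the $U_i$ while keeping $C$ fixed gives (ii).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{Thm:Main}]
For $1\leq i\leq d$ and $t>0$ put
\[
X_i:=\tfrac14U_i,\qquad Y_i:=2(X_i-X_i),\qquad A_{i,t}:=\{\phi_i^{4a}\mid a\in X_i(t)\}.
\]
Let $a,b\in X_i(t)$. Lemma~\ref{Lem:Group} and the convexity of $U_i$ give
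\begin{equation}\label{Eq:SumDiff}
2(a+b)=ab^2a\in U_i(4t),\qquad 2(a-b)=ab^{-2}a\in Y_i(4t).
\end{equation}
Since $4a=a^4\in\Gamma_H$ and $P_i$ has trivial stabilizer, distinct $a$ give functions $\phi_i^{4a}$ with distinct zero sets. Since $a\mapsto\phi_i^a$ is affine, $\phi_i^{4a}-\phi_i^{4b}$ depends only on $a-b$. By Lemma~\ref{Lem:Count} there are therefore $c,K>0$ such that for all $i$ and all large $t$
\begin{equation}\label{Eq:Sizes}
|A_{i,t}|=|X_i(t)|\geq ct^\kappa,\qquad |A_{i,t}-A_{i,t}|\leq|Y_i(4t)|\leq Kt^\kappa.
\end{equation}

Fix $0<\epsilon\leq\frac14$ with $dK\epsilon^\kappa\leq\frac c4$, and set
\[
t_i:=\epsilon^ir,\qquad A_i:=A_{i,t_i},\qquad n:=\tfrac c4\,t_d^\kappa.
\]
We check the hypotheses of Theorem~\ref{Thm:Sumset} for large $r$.
\begin{enumerate}[label=(\alph*)]
\item The set $\{\phi_i^u\mid u\in U_i\}$ is convex and contains $A_i$, so Lemma~\ref{Lem:Local}(ii) applies.
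\item If $x$ were a common zero of $A_i$, then all $4a$ with $a\in X_i(t_i)$ would lie in the hyperplane $P_ix^{-1}$. But by density $\Gamma_H\cap X_i$ contains $d+1$ affinely independent points, and these belong to $X_i(t_i)$ once $r$ is large.
\item By \eqref{Eq:Sizes},
\[
\tfrac12|A_i|-\sum_{j>i}|A_j-A_j|\geq\bigl(\tfrac c2-dK\epsilon^\kappa\bigr)t_i^\kappa\geq n.
\]
\end{enumerate}
So the hyperplanes $\{f+g=0\}$ with $f,g\in A_i$, $1\leq i\leq d$, cut $C$ into at least $n^d$ regions. Each of them has the form $\{\phi_i^u=0\}$ with $u\in U_i(r)$. This follows from $\phi_i^{4a}+\phi_i^{4b}=2\phi_i^{2(a+b)}$, from \eqref{Eq:SumDiff} and from $4t_i\leq r$.

The regions are open subsets of $W$, so we can pick a point of $\Gamma_H\cap W$ in each. For any two of these points $x\neq y$ there are $i$ and $u\in U_i(r)$ such that $\phi_i^u(x)$ and $\phi_i^u(y)$ have opposite signs. By Lemma~\ref{Lem:Local}(i), $u$ belongs to exactly one of $\Pi_r(x)$ and $\Pi_r(y)$. Lemma~\ref{Lem:Patches} now yields $p(r)\geq n^d\gg r^{\kappa d}$.
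\end{proof}

\section{Combinatorics of sumset arrangements}\label{Sec:Comb}

It remains to prove Theorem~\ref{Thm:Sumset}. Let $E$ be a real affine space of dimension $d\geq0$, let $C\subset E$ be open and convex, and let $\cH$ be a finite set of hyperplanes. The \emph{regions} of $\cH$ in $C$ are the non-empty sets obtained by intersecting $C$ with one open side of each hyperplane. We denote their number by $\reg(C,\cH)$. For a hyperplane $Z\notin\cH$, the non-empty intersections $P\cap Z$ with $P\in\cH$ form a set $\cH|_Z$ of hyperplanes in $Z$.

The first lemma is the classical deletion--restriction formula, see \cite{Zaslavsky}.

\begin{Lemma}\label{Lem:Regions}
For every hyperplane $Z\notin\cH$,
\[
\reg(C,\cH\cup\{Z\})=\reg(C,\cH)+\reg(C\cap Z,\cH|_Z).
\]
In particular $\reg(C,\cH)$ is monotone in $\cH$ and at most $(|\cH|+1)^d$.
\end{Lemma}

\begin{proof}
The hyperplane $Z$ splits each region which it meets into two and leaves the others unchanged. The intersections of the former regions with $Z$ are exactly the regions of $\cH|_Z$ in $C\cap Z$. The bound follows by induction on $d$ and $m=|\cH|$, as $m^d+m^{d-1}\leq(m+1)^d$.
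\end{proof}

The second lemma is the argument of Solymosi \cite{Solymosi} and of Balog and Roche-Newton \cite[Theorem 2.2]{BRN}, carried out on a suitable line.

\begin{Lemma}\label{Lem:Sums}
Let $A$ be a finite set of affine functions on $E$ without a common zero, such that $\conv A$ contains no constant function. Then there are at least $\frac12|A|$ distinct hyperplanes $\{f+g=0\}$ with $f,g\in A$.
\end{Lemma}

\begin{proof}
The convex hull of the linear parts of the functions in $A$ is compact and misses $0$. By separation there is a direction $v$ in which all $f\in A$ strictly increase. Choose a point $o\in E$ at which they take pairwise distinct values. Then
\[
f(o+tv)=s_f(t-t_f)\qquad(t\in\RR)
\]
with $s_f>0$, and the pairs $(s_f,t_f)$ are distinct. Let $z_1<\dots<z_m$ be the different values of $t_f$, and let $k_j$ be the number of $f$ with $t_f=z_j$. Since there is no common zero, $m\geq2$.

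If $t_f=z_j$ and $t_g=z_{j+1}$, then $\{f+g=0\}$ meets the line $o+\RR v$ exactly at the parameter
\[
t=\frac{s_fz_j+s_gz_{j+1}}{s_f+s_g}\in(z_j,z_{j+1}).
\]
This expression is strictly monotone in $s_f$ and in $s_g$. Fixing one of $f,g$ and varying the other, we obtain at least $\max(k_j,k_{j+1})$ different parameters in $(z_j,z_{j+1})$. These intervals are disjoint, so the number of hyperplanes is at least $\sum_{j=1}^{m-1}\frac12(k_j+k_{j+1})\geq\frac12|A|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Sumset}]
We use induction on $d$. For $d=0$ there is one region, so let $d\geq1$. Let $\cH_1$ be the set of hyperplanes coming from $A_1$, and $\cH'$ the set of those coming from $A_2,\dots,A_d$. The $A_i$ are non-empty by (c), and by (a) any functions $f_i\in\conv A_i$, $1\leq i\leq d$, have linearly independent linear parts. Hence no $\conv A_i$ contains a constant function, and $\cH_1\cap\cH'=\emptyset$. By (b) and Lemma~\ref{Lem:Sums} we have $|\cH_1|\geq\frac12|A_1|$.

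Call $Z\in\cH_1$ \emph{good} if no non-zero element of $\bigcup_{j>1}(A_j-A_j)$ vanishes identically on $Z$. A non-zero affine function vanishes identically on at most one hyperplane. So by (c) at least $n$ hyperplanes are good.

Let $Z$ be good, and restrict the functions in $A_2,\dots,A_d$ to $Z$. This preserves each $|A_j|$ and does not increase $|A_j-A_j|$, so (c) persists. Clearly (b) persists. Finally $Z$ is the zero set of some $\frac12(f+g)\in\conv A_1$, so $C\cap Z\neq\emptyset$ and (a) holds for $C\cap Z\subset Z$. By induction,
\[
\reg(C\cap Z,\cH'|_Z)\geq n^{d-1}.
\]
Now add the good hyperplanes to $\cH'$ one at a time. By the formula and the monotonicity in Lemma~\ref{Lem:Regions}, each of them raises the number of regions in $C$ by at least $n^{d-1}$. Hence $\reg(C,\cH_1\cup\cH')\geq n^d$.
\end{proof}

\appendix
\section{The group law of a non-crooked group}\label{App}

We prove the characterization from \cite[Appendix B]{Kaiser} which was used in Section~\ref{Sec:Groups}.

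\begin{Lemma}
A homogeneous Lie group $H$ is non-crooked if and only if its group law is \eqref{Eq:Law}.
\end{Lemma}

\begin{proof}
Under \eqref{Eq:Law} left translations are affine bijections, so $H$ is non-crooked. Conversely, let $H$ be non-crooked. We may assume $d\geq2$, since otherwise $H$ is abelian. A left translation and its inverse preserve intersections of hyperplanes, so they map lines onto lines. By the fundamental theorem of affine geometry \cite[Section 2.6]{Berger}, a bijection of $\RR^d$, $d\geq2$, with this property is affine.

For $a,b\in H$ the product $(sa)(tb)$ is thus a polynomial in $s,t\in\RR$ of degree at most one in $t$. By the Baker--Campbell--Hausdorff formula its $st^2$-coefficient is $\frac1{12}[b,[b,a]]$, which must therefore vanish. So $[x,[y,z]]$ is alternating in $x,y$ as well as in $y,z$, and hence invariant under cyclic permutations. The Jacobi identity gives $3[x,[y,z]]=0$, and the Baker--Campbell--Hausdorff formula reduces to \eqref{Eq:Law}.
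\end{proof}

\end{document}
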